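\documentclass[nobibnotes,prl,twocolumn,10pt]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}
\title{Flat Landscape Free Energies without a Phase Transition: Loss of Stability in Both the Stillinger-Weber and the Complexity Analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a translation-invariant nearest-neighbor chain, with an analytic free energy, whose Stillinger-Weber free energy is constant over a whole interval of minima energies at every temperature. The energy of the sampled minimum fluctuates on the scale $N$ rather than $\sqrt N$. We prove that the complexity analysis fails in the same two ways. A second landscape with the same free energy has a strictly stable Stillinger-Weber analysis, so thermodynamics alone cannot decide the question of stability.
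\end{abstract}
\maketitle

The potential energy landscape picture of viscous liquids goes back to Goldstein \cite{Goldstein}, who organized their low-temperature behavior around the basin minima (BM). Stillinger and Weber (SW) \cite{SW} assigned each configuration to the BM reached from it by steepest descent, and sorted the basins by their BM energy $\cE$. The partition function (PF) then becomes a sum over $\cE$, which in applications is replaced by its largest term. This step presumes that the associated free energy function has one sharp minimum. That is the case in the Gaussian landscape model \cite{Sciortino} and in exactly solved quenches of Ising chains \cite{DGL}, and recent simulations find Gaussian distributions of $\cE$ \cite{Oyama}. Gujrati \cite{G1} argued, on the contrary, that the SW curvature always vanishes at equilibrium. He also argued that sorting the basins by their free energy restores stability and gives a complexity that increases with temperature. In a companion paper \cite{G2} he suggested that the spread of $\cE$ might be of order $N$, and left this question open. The argument of Ref.~\cite{G1} is formal, and we know of no short-range landscape for which zero curvature or a spread of order $N$ has been established away from a phase transition.

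In this work, we prove that both effects occur, at \emph{all} temperatures, in a chain that has no phase transition. The instability is stronger than the one proposed in Ref.~\cite{G1}: the SW free energy is \emph{flat on an interval}, so that all its derivatives vanish there. The complexity approach is no remedy, since its free energy function is flat as well. We also show that the zero curvature is not universal, locate the assumption that led to it, and give a second flat example, in two dimensions, that has no soft modes.

\textbf{Conventional Approach. }Each site $x$ of a ring of $N$ sites carries two angles $\theta_x\in(\mathbb{R}/2\mathbb{Z})^2$ and a real coordinate $s_x$. The \emph{strain} $r_x\in(-1,1]^2$ represents $\theta_{x+1}-\theta_x$ and has components $r_x^{(i)}$, $i=1,2$. The energy is $U=\sum_x v(r_x,s_x)$, where
\begin{align}
v(r,s)&=\tfrac12|r|^2+u(s)-\epsilon A(r)\chi(s),\label{model}\\
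A(r)&=a(r^{(1)})\,a(r^{(2)}),\quad a(y)=y^7(1-y^2)^2.\nonumber
\end{align}
The smooth function $u$ consists of a wall, a flat \emph{shelf}, and a slope leading to a well. Precisely, $u'=-\ee^{1/s}$ for $s<0$, $u=1$ on $[0,1]$, $u'=-\ee^{1/(1-s)}$ on $(1,2]$, and $u'<0$ on $(2,3)$. At the well $u(3)=0$ and $u''(3)>0$. Beyond it $u'>0$, with $u'=2$ for $s\geq4$. The smooth function $\chi$ vanishes for $s\geq2$. Its derivative is $1$ on $[-\frac12,\frac32]$, is $0$ outside $(-1,2)$, and is monotonic on the two remaining intervals. The coupling $\epsilon>0$ is a small absolute constant, independent of $N$ and $T=1/\beta$.

Let $z(r)=\int\ee^{-\beta v}ds$ and $z=\int z(r)dr$, and let $\mu$ be the probability measure $z^{-1}\ee^{-\beta v}dr\,ds$. At fixed $s$, it is invariant under $r\to-r$ and under exchange of the two components. Let $Q_0$ be the ensemble in which the pairs $(r_x,s_x)$, $x<N$, are independent with law $\mu$, the strain $r_N$ closes the ring, and $s_N$ is drawn from $\mu$ given $r_N$. The PF is $Z=4z^{N-1}\langle z(r_N)\rangle_{Q_0}$. Since $z(r)$ is bounded above and away from zero, the canonical ensemble $P$ obeys
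\begin{equation}
C^{-1}Q_0\leq P\leq CQ_0.\label{compare}
\end{equation}
Here and below, $C$ denotes constants independent of $N$. The free energy $F=-T\ln Z$ has the limit $f=-T\ln z$ per site. It is \emph{analytic at every} $T>0$, with a finite positive heat capacity, so the conventional description is stable.

\textbf{SW Analysis. }Let basin $j$ have BM energy $\cE_j$, PF $Z_j$, free energy $\varphi_j=-T\ln Z_j$ and probability $P_j=Z_j/Z$. We put
\[
h_j=(\varphi_j-F)/NT=-N^{-1}\ln P_j .
\]
The SW free energy function $F_{\text{B}}(\cE,T)$ is $-T\ln\sum Z_j$, summed over the basins with $\cE_j$ in a narrow window around $\cE=Ne$. Per site it equals $f+TI(e)$, where
\[
I(e)=-\lim_{\eta\to0}\limsup_{N\to\infty}\frac1N\ln P(|\cE_j/N-e|<\eta)\geq0.
\]
Replacing $\cE_j/N$ by $h_j$ defines $J(h)$. Then $f+TJ(h)$ is the value per site of $\varphi-T\mathcal{S}(\varphi,T)$, where the complexity $\mathcal{S}$ is the logarithm of the number of basins with free energy near $\varphi$. An analysis is \emph{stable} if its function, $I$ or $J$, has positive curvature at its minimum. Our main result is the following.

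\emph{Theorem. Fix $\epsilon$ small enough. For every $T>0$ there are $e_*>0$ and $h_*>0$ for which the chain (\ref{model}) has these properties.}

\emph{(i) For all $e\in[0,e_*]$, $h\in[0,h_*]$ and $\eta>0$, each of the events $|\cE_j/N-e|<\eta$ and $|h_j-h|<\eta$ has probability at least $\exp(-CN^{6/7})$ for large $N$. Hence}
\[
I\equiv0\ \text{ on }[0,e_*],\qquad J\equiv0\ \text{ on }[0,h_*].
\]

\emph{(ii) There is $c>0$ such that, for every $\eta>0$ and large $N$, each of the events}
\begin{gather*}
\{\cE_j/N<\eta,\ h_j<\eta\},\\
\{\cE_j/N>e_*-\eta,\ h_j>h_*-\eta\}
\end{gather*}
\emph{has probability at least $c$. Hence $\cE_j$ and $\varphi_j$ both fluctuate on the scale $N$.}

The mechanism is as follows. The coupling tilts the shelf by $\epsilon A(r_x)$. During a quench, thermal strain decays too fast to move a site far along the shelf. A very weak strain of long wavelength, which costs no extensive free energy, lasts long enough to empty any desired fraction of the shelves. The strain trapped by the winding of the angles lasts forever, and its random sign decides whether all the shelves are emptied.

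\textbf{Steepest Descent. }Let $\Delta$ be the lattice Laplacian. Steepest descent in $(\theta,s)$ gives
\begin{subequations}\label{flow}
\begin{align}
\dot r&=\Delta\sigma,\qquad\sigma_x=r_x+G_x,\label{flowr}\\
\dot s_x&=-u'(s_x)+g_x\chi'(s_x),\label{flows}
\end{align}
\end{subequations}
with $G_x=-\epsilon\chi(s_x)\nabla A(r_x)$ and $g_x=\epsilon A(r_x)$. Thus $|G_x|\leq C\epsilon|r_x|^{13}$ and $|g_x|\leq\epsilon|r_x|^{14}$.

For small $\epsilon$, the map $r^{(i)}\mapsto\sigma^{(i)}$ has slope in $[\frac12,\frac32]$ and fixes $-1$, $0$ and $1$. Each of the fields $y=\pm r^{(i)}$ and $y=1\pm r^{(i)}$ therefore solves an equation $\dot y=\Delta(cy)$ with $c_x(t)\in[\frac12,\frac32]$. As long as $y\geq0$ everywhere, $\dot y_x\geq-3y_x$, so strict positivity is preserved. It follows that \emph{a strain component that has one sign at all sites keeps that sign}. It also follows that no trajectory meets the ridges $r_x^{(i)}=\pm1$, which are the only places where $U$ is not smooth. The winding numbers $(w_1,w_2)=\frac12\sum_xr_x$ and the mean strain $\bar r=2w/N$ are thus conserved. This use of a cusped bond to conserve winding appears in Groisman's study of oscillator rings \cite{Groisman}.

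We need three facts about (\ref{flows}).

(a) A site that reaches $s\geq2$ converges to $3$.

(b) While $s\leq1$, $\max(s,0)$ grows at a rate of at most $\max(g,0)$.

(c) If $\int_0^\infty|g|dt<\infty$, then $s$ converges to a point of $[0,1]\cup\{3\}$.

The first two are immediate. For (c), suppose that $s<2$ forever. Then $s+\int_0^t|g|$ is nondecreasing and bounded, so $s$ converges, necessarily to a zero of $u'$.

\textbf{Basins. }At a stationary point $\sigma_x$ is independent of $x$. Each $r_x^{(i)}$ then has the sign of $w_i$, and $|r_x^{(i)}|\leq3|\bar r^{(i)}|$. No $r_x^{(i)}$ equals $\pm1$, since then all of them would, whereas $|\bar r^{(i)}|<1$.

If $w_1w_2>0$, then $A>0$ and $\partial_sv<0$ for $s<3$. The only stationary point has $s_x=3$ and $r_x=\bar r$ at all sites.

If $w_1w_2<0$, the equation $u'+\epsilon|A|\chi'=0$ has exactly three roots: a minimum in $(-1,0)$, a maximum in $(1,2)$, and the minimum $3$. At the first two, $|\partial_s^2v|\geq|u''|\geq|u'|=\epsilon|A|\chi'$. Since $|\nabla A|^2\leq C|A|$, we have $|\nabla_r\partial_sv|^2/|\partial_s^2v|\leq C\epsilon$ at all three. Eliminating $s$ along any root therefore leaves a function of $r$ with Hessian $1+O(\epsilon)$ on the open quadrant selected by $w$. By strict convexity, each assignment of roots to sites gives at most one stationary point, up to global rotations. This point is nondegenerate, and it is a minimum exactly when no site uses the middle root. The stable manifolds of the finitely many saddles have zero volume, so almost every trajectory ends at a minimum.

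If $w_1w_2=0$, the stationary points have $r_x=\bar r$ and $s_x\in[0,1]\cup\{3\}$. We count each connected set of them as one BM. These sectors are not used in proving the theorem.

A basin is thus labeled by $j=(w,n)$, where $n_x=0$ if $s_x\to3$ and $n_x=1$ otherwise. There are at most $N^2$ values of $w$. With $|n|=\sum_xn_x$,
\begin{equation}
\cE_j=|n|+O(N|\bar r|^2).\label{energy}
\end{equation}

\textbf{A Stable Twin. }Keep the energy (\ref{model}), but take the $r_x$ themselves as independent coordinates. The free energy per site is again $-T\ln z$. Now $\dot r_x=-\sigma_x$, so the strain decays exponentially and $\int|g_x|dt\leq\epsilon$. By (a)--(c), the sites end independently at energy $1$ or $0$. The first outcome has a probability $q(T)$ between $\mu(s<\frac12)$ and $\mu(s<2)$. The binomial law gives
\[
I(e)=e\ln\frac eq+(1-e)\ln\frac{1-e}{1-q},
\]
whose curvature at the minimum is $1/[q(1-q)]>0$. The twin and the chain have the same $f(T)$, so \emph{the equilibrium free energy cannot determine whether the SW analysis is stable}.

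The equilibrium complexity of the twin is $H(q)=-q\ln q-(1-q)\ln(1-q)$ per site. The function $q(T)$ is continuous and tends to $0$ as $T\to0$. It tends to $\frac23$ as $T\to\infty$, because the tails of $u$ have slopes $-1$ and $2$. The complexity therefore reaches $\ln2$ and later falls, so it is not monotonic in general.

The twin also shows that the zero curvature in Ref.~\cite{G1} must rest on an extra assumption. Suppose that $F_{\text{B}}$ is smooth, and let $E_{\text{b}}=F_{\text{B}}-T\partial_TF_{\text{B}}$ be the mean energy of the basins with BM energy $\cE$. Differentiating the zero-slope condition along its solution $\overline{\cE}(T)$ gives
\[
(\partial^2F_{\text{B}}/\partial\cE^2)_T\,(d\overline{\cE}/dT)=\beta(\partial E_{\text{b}}/\partial\cE)_T .
\]
In Ref.~\cite{G1}, $E_{\text{b}}$ is taken to be independent of $\cE$, which makes the right side vanish. For harmonic basins, however, the right side equals $\beta$. An instability has to be derived from the landscape itself, as we now do for the chain.

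\textbf{Strain Relaxation. }For a time horizon $t_1$, define
\begin{align*}
\|G\|^{14}&=\int_0^{t_1}t^2\sum_x|G_x(t)|^{14}dt,\\
(\cM G)(t)&=\int_0^t\Delta\ee^{(t-t')\Delta}G(t')dt'.
\end{align*}
Equation (\ref{flowr}) reads $r=\ee^{t\Delta}r(0)+\cM G$. We claim that
\begin{equation}
\|\cM G\|\leq C\|G\|\label{maxreg}
\end{equation}
with an absolute constant. Lamberton's theorem \cite{Lamberton} states that if a semigroup is bounded analytic on $L^2$ and contractive on every $L^q$, then its operator $\cM$ is bounded on $L^p((0,1);L^p)$ for $1<p<\infty$. Apply it to the disjoint union of all rings with all the generators $k\Delta$, $k=1,2,\dots$. After rescaling time, this gives (\ref{maxreg}) without the weight $t^2$, uniformly in $N$ and $t_1$.

The weight is inserted by a standard argument (compare Ref.~\cite{PS}). On $\ell^{14}$, the operator $\Delta\ee^{t\Delta}$ has norm at most $C/t$. Hence $t^{1/7}\cM t^{-1/7}-\cM$ has a kernel of norm at most
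\[
C\,\frac{(t/t')^{1/7}-1}{t-t'}\leq\frac Ct\Big(\frac t{t'}\Big)^{1/7},\qquad t'<t.
\]
This kernel is bounded on $L^{14}$ by Hardy's inequality, since $\frac17+\frac1{14}<1$. This proves (\ref{maxreg}).

We also use two elementary estimates. By Fourier transformation, the heat kernel $p_t$ of the ring satisfies $\sum_y(p_t(y)-1/N)^2\leq C(1+t)^{-1/2}$. For independent, bounded, centered $X_y$, Hoeffding's inequality gives $\langle|\sum c_yX_y|^{14}\rangle\leq C(\sum c_y^2)^7$. Since $t^2(1+t)^{-7/2}$ is integrable, such a field $X$, with spatial mean $\bar X$, obeys
\begin{equation}
\langle\|\ee^{t\Delta}(X-\bar X)\|^{14}\rangle\leq CN.\label{free}
\end{equation}
The bound persists if one $X_y$ is an arbitrary bounded variable, because its coefficient is $O((1+t)^{-1/4})$. If $t_1\leq N^2$, the bound also holds without subtracting $\bar X$.

\textbf{Infinite Chain. }The right sides of (\ref{flow}) are bounded and Lipschitz, and involve only nearest neighbors. Consider two solutions whose initial data agree within distance $\ell$ of $x$, and let $d_k(t)$ be their largest difference within distance $k$ of $x$. For an absolute constant $\Lambda\geq1$, we have $d_\ell\leq\Lambda t$, and $d_k\leq\Lambda\int_0^td_{k+1}$ for $k<\ell$. Therefore
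\begin{equation}
d_0(t)\leq(\Lambda t)^{\ell+1}/(\ell+1)!\,.\label{local}
\end{equation}
In particular, the flow on the infinite chain exists as a limit of flows on rings. [The equations (\ref{flow}) make sense on a ring for any value of $\sum_xr_x$.]

Start the infinite chain from independent data with law $\mu$, and condition on all the $s_x(0)$. The strains remain independent and centered. For $\tau\geq1$, close the sites $|x|\leq\ell=\lceil2\ee^2\Lambda\tau\rceil$ into a ring. By (\ref{local}), this changes $r_0(t)$ by at most $\ee^{-\ell}$ for $t\leq2\tau$. On this ring take $t_1=2\tau$. Since $|G|\leq C\epsilon|r|$, (\ref{maxreg}) gives $\|r\|\leq2\|\ee^{t\Delta}r(0)\|$ for small $\epsilon$. Then (\ref{free}) bounds the mean of $\int_\tau^{2\tau}|r_0|^{14}dt$ by $C\ell/\tau^2\leq C/\tau$. Summing over $\tau=1,2,4,\dots$, we find
\[
\Big\langle\int_0^\infty|r_0|^{14}dt\ \Big|\ s(0)\Big\rangle\leq C_0,
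\]
where $C_0$ depends on neither $T$ nor $\epsilon$.

By (c), each $s_x(t)$ converges almost surely to a limit $\xi_x\in[0,1]\cup\{3\}$. We define
\begin{equation}
e_*=\Pr(\xi_0<1),\qquad h_*=-e_*\ln\mu(s<2).\label{stars}
\end{equation}
Fact (b) and Markov's inequality give
\[
e_*\geq(1-C_0\sqrt\epsilon\,)\,\mu(s<1-\sqrt\epsilon\,).
\]
A single small $\epsilon$ thus makes $e_*$ and $h_*$ positive at every temperature.

\textbf{Biased Ensembles. }We return to the ring. Fix $b\geq0$, let $\lambda=4\sin^2(\pi/N)$, and define $\delta\geq0$ by $\epsilon\delta^{14}=14\lambda b$, so that $\delta=O(N^{-1/7})$. The ensemble $Q_b$ is defined like $Q_0$, except that the law of site $x<N$ is $\mu$ multiplied by
\[
1+2\delta\sin(2\pi x/N)\,\frac{r^{(1)}+r^{(2)}}{\langle(r^{(1)}+r^{(2)})^2\rangle_\mu}.
\]
The expected strain at that site is $m_x=\delta\sin(2\pi x/N)\,(1,1)$, and $\Delta m=-\lambda m$. By (\ref{compare}),
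\begin{equation}
Q_b\leq\exp(CN^{6/7})\,P.\label{cost}
\end{equation}
We couple $Q_b$ to the data of the infinite chain so that each site $x<N$ differs from its counterpart with probability $O(\delta)$. The symbols $O_{\text{p}}$ and $o_{\text{p}}$ denote orders in probability under this coupling.

Since $\sum_xm_x=0$, the central limit theorem shows that $w/\sqrt N$ tends to a centered nondegenerate Gaussian. Hence $\bar r=O_{\text{p}}(N^{-1/2})$, and the events
\[
\Omega_+=\{w_1w_2>0\},\qquad\Omega_-=\{w_1w_2<0\}
\]
have probabilities bounded away from zero.

Write $r=M+\zeta$ with $M(t)=\ee^{-\lambda t}m+\bar r$, and take $t_1=N^6$. Then $\zeta=\ee^{t\Delta}\zeta(0)+\cM G$. Because $\zeta$ is bounded, $|G|\leq C\epsilon(|\zeta|+|M|^{13})$ with an absolute constant. Moreover,
\[
\big\||M|^{13}\big\|^{14}\leq CN(\delta^{182}\lambda^{-3}+|\bar r|^{182}t_1^3)=o_{\text{p}}(1).
\]
For small $\epsilon$, (\ref{maxreg}) and (\ref{free}), with $X=r(0)-m$, now give
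\begin{equation}
\|\zeta\|^{14}=O_{\text{p}}(N).\label{zeta}
\end{equation}

This bound has two consequences. First, at some time in $[t_1/2,t_1]$ we have $\sum_x|\zeta_x|^{14}=O_{\text{p}}(N^{-17})$, so that $\max_x|r_x-\bar r|=o_{\text{p}}(1/N)$. On $\Omega_-$ both $|\bar r^{(i)}|$ are at least $2/N$. Each strain component then has one sign at all sites, and keeps it. Thus, on $\Omega_-$ and outside an event of vanishing probability,
\begin{equation}
g_x(t)<0\quad\text{for all }x\text{ and all }t\geq t_1.\label{lock}
\end{equation}

Second, $g_x$ is close to $\hat g_x=\epsilon A(\ee^{-\lambda t}m_x)\geq0$ at intermediate times. Fix $t_0$ and let $D_x^{14}=\int_{t_0}^{t_1}|\zeta_x+\bar r|^{14}dt$. We have $|A(r)-A(r')|\leq C(|r|+|r'|)^{13}|r-r'|$, and $\delta^{14}/\lambda$ is independent of $N$. H\"older's inequality gives the first of the bounds
\begin{equation}
\begin{split}
\int_{t_0}^{t_1}|g_x-\hat g_x|dt&\leq C(1+D_x)^{13}D_x,\\
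\frac1N\sum_xD_x^{14}&\leq\frac{C\|\zeta\|^{14}}{Nt_0^2}+Ct_1|\bar r|^{14},
\end{split}\label{force}
\end{equation}
and the second follows from the definition of the norm. The last term is $O_{\text{p}}(1/N)$. Our choice of $\delta$ gives, uniformly in $x$ and in $t\geq N^3$,
\begin{equation}
\int_{t_0}^t\hat g_x\,dt'=b\rho_x+o(1),\quad\rho_x=\sin^{14}\frac{2\pi x}N.\label{push}
\end{equation}

\textbf{Final Basin. }We compare the final pattern $n$ with the pattern $n^b$ defined by
\[
n^b_x=1\ \text{ if }\ \xi_x+b\rho_x<1,\qquad n_x^b=0\ \text{ otherwise.}
\]
Fix $0<\eta<\frac14$. Call $x$ \emph{good} if $|s_x(t_0)-\xi_x|<\eta$ and $\int_{t_0}^{t_1}|g_x-\hat g_x|dt<\eta$. The fraction of good sites tends to $1$ in probability when $N\to\infty$ and then $t_0\to\infty$. For the first condition this follows from the coupling, (\ref{local}) and the definition of $\xi_x$. For the second it follows from (\ref{zeta}) and (\ref{force}). Let $x$ be good, let $N$ be large, and assume (\ref{lock}).

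If $\xi_x+b\rho_x<1-5\eta$, then (b), (\ref{push}) and (\ref{lock}) keep $s_x$ below $1$ forever. Hence $n_x=1$.

If $\xi_x+b\rho_x>1+5\eta$, suppose that $s_x<2$ throughout $[t_0,t_1]$. On this interval
\[
\dot s_x\geq-u'(s_x)+\hat g_x\chi'(s_x)-|g_x-\hat g_x|,
\]
and the first two terms are nonnegative. So $s_x$ never retreats by more than $\eta$, and it stays above $-\frac12$. Since $\chi'=1$ on $[-\frac12,\frac32]$, (\ref{push}) forces $s_x$ to reach $1+2\eta$ by the time $N^3$. It then remains in $[1+\eta,2)$, where $-u'$ has a positive lower bound. This cannot last until $t_1=N^6$. Hence $s_x$ reaches $2$, and $n_x=0$ by (a).

It remains to count the sites with $|\xi_x+b\rho_x-1|\leq5\eta$. For $b>0$,
\begin{equation}
\lim_{\eta\to0}\limsup_{N\to\infty}\sup_y\frac{\#\{x:|b\rho_x-y|\leq5\eta\}}N=0.\label{noatom}
\end{equation}
All the $\xi_x$ have the same law, so the expected fraction of such sites vanishes in this limit. For $b=0$ we use instead $\Pr(1-5\eta\leq\xi_0<1)\to0$, together with the ergodic theorem, which gives $|n^0|/N\to e_*$. Writing $d$ for the Hamming distance, we have shown that on $\Omega_-$
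\begin{subequations}
\begin{align}
d(n,n^b)&=o_{\text{p}}(N)&&(b>0),\label{key}\\
|n|&\geq Ne_*-o_{\text{p}}(N)&&(b=0).\label{key0}
\end{align}
\end{subequations}

For $b>0$ and any $\gamma>0$, the pattern $n^b$ is within mean distance $\gamma^2N$ of a pattern $Y$ made of \emph{independent blocks of bounded length}. To construct $Y$, approximate $\xi_0$ in probability by a function of the data within a fixed distance $\ell$. Use the translates of this function in the definition of $n^b$. Then set the pattern to zero in gaps of $2\ell$ sites that separate much longer blocks. By (\ref{noatom}), the mean fraction of altered sites can be made arbitrarily small.

\textbf{Zero-Slope and Curvature Conditions. }The law of large numbers for $Y$ shows that, for $b>0$, $|n^b|/N$ converges in probability to
\[
e(b)=\int_0^1\Pr\big(\xi_0+b\sin^{14}2\pi y<1\big)\,dy.
\]
By dominated convergence $e(b)$ is continuous, tends to $e_*$ as $b\to0$, and tends to $0$ as $b\to\infty$. Given $e\in[0,e_*]$ and $\eta>0$, choose $b>0$ with $|e(b)-e|<\eta/2$. By (\ref{energy}) and (\ref{key}), the event $|\cE_j/N-e|<\eta$ has $Q_b$-probability at least $Q_b(\Omega_-)-o(1)$. By (\ref{cost}), its canonical probability is at least $\exp(-CN^{6/7})$. Thus \emph{every $e$ in $(0,e_*)$ satisfies the zero-slope condition, and none satisfies the curvature condition}.

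Now take $b=0$, where (\ref{compare}) transfers our estimates to $P$. On $\Omega_+$ we have $n=0$, and hence $\cE_j=O_{\text{p}}(1)$. On $\Omega_-$, (\ref{key0}) gives $\cE_j\geq Ne_*-o_{\text{p}}(N)$. This proves the statements of the theorem about $\cE_j$, and shows that the spread of order $N$ contemplated in Ref.~\cite{G2} does occur.

\textbf{Complexity Approach. }We begin with (ii). There are at most $N^2$ basins in $\Omega_+$, so those with $P_j<N^{-3}$ have total probability at most $1/N$. Hence $h_j=o_{\text{p}}(1)$ on $\Omega_+$. By (a), $n_x=1$ requires $s_x(0)<2$, so that $P_j\leq C\mu(s<2)^{|n|}$. With (\ref{stars}) and (\ref{key0}), this gives $h_j\geq h_*-o_{\text{p}}(1)$ on $\Omega_-$ and completes (ii).

For (i) we need a counting inequality. Let $X$ and $X'$ be discrete random variables on one probability space. Let $P_{X'}$ be the law of $X'$, and let $R$ be any probability distribution on the values of $X$. Suppose that each value of $X$ is declared close to at most $K$ values of $X'$. The joint probability of a pair of values is at most $P_{X'}$ of its second member, so
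\begin{equation}
\big\langle\mathbf{1}_{\text{close}}\,R(X)/P_{X'}(X')\big\rangle\leq K.\label{count}
\end{equation}
For a random pattern $X$, put $\hat h(X)=-N^{-1}\ln P_X(X)$. A Hamming ball of radius $\gamma N$, $\gamma<\frac12$, contains at most $\ee^{NH(\gamma)}$ patterns. Applying Markov's inequality to (\ref{count}), in both directions, we obtain
\begin{equation}
|\hat h(X)-\hat h(X')|\leq H(\gamma)+o_{\text{p}}(1)\label{robust}
\end{equation}
on the event $d(X,X')\leq\gamma N$.

First take $X=n^b$ and $X'=Y$. The event $d(n^b,Y)\leq\gamma N$ has probability at least $1-\gamma$. Also, $N\hat h(Y)$ is a sum of independent terms of bounded variance, so $\hat h(Y)$ concentrates at its mean. As $\gamma$ is arbitrary, $\hat h(n^b)=h_N(b)+o_{\text{p}}(1)$, where $h_N(b)$ is a median of $\hat h(n^b)$.

Next, $n^b$ decreases with $b$, so $d(n^b,n^{b'})/N\to|e(b)-e(b')|$. Apply (\ref{robust}) to this pair, and to $n^b$ and the empty pattern. When the arguments of $H$ are below $\frac12$, this gives
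\begin{align*}
|h_N(b)-h_N(b')|&\leq H(|e(b)-e(b')|)+o(1),\\
h_N(b)&\leq H(e(b))+o(1).
\end{align*}
Since $n_x^b=1$ requires $s_x(0)<2$ in the infinite chain, we also have
\[
h_N(b)\geq-e(b)\ln\mu(s<2)-o(1).
\]
Given $\eta>0$, we can therefore fix $0<b_1<\dots<b_k$ such that, for all large $N$, $h_N(b_1)>h_*-\eta/2$, $h_N(b_k)<\eta/2$, and consecutive values differ by less than $\eta/2$. Any $h\in[0,h_*]$ is then within $\eta/2$ of one of the $h_N(b_i)$.

Finally, we relate $\hat h(n^b)$ to the true basin probabilities. Call $j=(w,n)$ close to $n^b$ if $d(n,n^b)\leq\gamma N$. Use (\ref{count}) under $Q_b$ with $X=j$, $R(j)=P_j$ and $X'=n^b$. On the close event, it gives
\[
h_j\geq\hat h(n^b)-H(\gamma)-o_{\text{p}}(1).
\]
Now use it with $X=n^b$, $R=P_{n^b}$, $X'=j$ and $K=N^2\ee^{NH(\gamma)}$. On the same event, it gives
\[
-N^{-1}\ln Q_b(j)\leq\hat h(n^b)+H(\gamma)+o_{\text{p}}(1),
\]
and by (\ref{cost}) the same upper bound holds for $h_j$. In view of (\ref{key}), $h_j=h_N(b)+o_{\text{p}}(1)$ on $\Omega_-$. The event $|h_j-h|<\eta$ therefore has probability bounded away from zero in one of the finitely many ensembles $Q_{b_i}$. The bound (\ref{cost}) completes the proof of the theorem.

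Thus $\mathcal{S}(\varphi,T)=\beta(\varphi-F)+o(N)$ over an extensive range of $\varphi$. The complexity is \emph{linear} there, and the stability condition $\partial^2\mathcal{S}/\partial\varphi^2<0$ of Ref.~\cite{G1} fails. By (ii), the sampled basins do not share a common free energy per site, in contrast with the equiprobability principle of Ref.~\cite{G2}.

\textbf{General Lattice Systems. }A late release of energy is necessary for such behavior. Consider any smooth, finite-range, translation-invariant energy for spins in a compact manifold, on periodic cubes in any dimension, at a temperature with a unique Gibbs state. Let $U_t$ be the energy after a descent of duration $t$. By the argument for (\ref{local}), $U_t/N$ is a uniform limit of spatial averages of continuous local functions. Such an average deviates from its Gibbs expectation by a fixed amount only with probability exponentially small in $N$ \cite{Georgii}. Hence $U_t/N$ concentrates exponentially at a value $e_t$, which decreases to a limit $e_\infty$.

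Since $\cE\leq U_t$, we always have $I(e)>0$ for $e>e_\infty$. By compactness, $e_\infty$ is the only zero of $I$ exactly when $\cE/N$ concentrates exponentially there. Comparing with $U_t/N$, we see that this happens \emph{if and only if, for every $\eta>0$, there is a $t$ for which $P(U_t-\cE>\eta N)$ is exponentially small}.

\textbf{A Landscape without Soft Modes. }In two dimensions, a flat SW free energy needs neither a shelf, nor cusps, nor a conservation law. We build the rule of oriented bootstrap percolation \cite{Schonmann} into a smooth potential. The idea that a volume can be altered at the cost of a surface is familiar from percolation \cite{DS}. On an $L\times L$ torus, with $N=L^2$, let $x'$ and $x''$ be the right and upper neighbors of $x$, and let
\[
U=\sum_x\big[V(s_x)-\psi(s_x)\kappa(s_{x'})\kappa(s_{x''})\big].
\]
The smooth function $V$ has exactly three stationary points, all nondegenerate: the minima $V(0)=1$ and $V(3)=0$, and a maximum at $1$. Its tails are linear, with slopes $-\alpha$ and $1$. The functions $\kappa$ and $\psi$ are smooth and nondecreasing. We take $\kappa=0$ for $s\leq\frac32$ and $\kappa=1$ for $s\geq2$. We take $\psi=0$ for $s\leq-1$, $\psi=\psi_0$ for $s\geq2$, and $\psi'>V'$ on $[0,1]$.

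Call a site \emph{excited} if $s<1$ and \emph{relaxed} if $s>1$. All coupling forces push toward larger $s$ and vanish for $s\geq2$, so relaxed sites converge to $3$. An excited site relaxes once $x'$ and $x''$ have both passed $2$. It feels only $V$ as long as one of them is excited. Hence a site stays excited, and converges to $0$, exactly when it begins an endless up-right path of initially excited sites. At each resulting BM the Hessian is diagonal, with entries $V''(0)$ and $V''(3)$. The BM energy is a sum of bounded local terms. It exceeds $-N\psi_0$ by at least the number of surviving excited sites, and equals $-N\psi_0$ if there are none.

As $T\to\infty$, the probability that a site is excited, given all the others, tends uniformly to $1/(1+\alpha)$. Choose $\alpha$ so that this exceeds the threshold of oriented site percolation, which is below $1$ \cite{Durrett}. At all high temperatures, the excited sites then dominate an independent field with percolation probability $\vartheta>0$.

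Condition on row $L$ being excited, an event of probability at least $\ee^{-CL}$. By reflection symmetry, any site begins, with probability at least $\vartheta/2$, an excited path of $L-1$ steps of which at least half go up. From the upper half of the torus such a path reaches row $L$, so its first site survives. The mean number of survivors is thus at least $\vartheta N/4$. With conditional probability at least $\vartheta/8$, there are at least $\vartheta N/8$ of them.

Given such a pattern and $1\leq k<L$, relax row $k$ and the first site of every row below it. No site in rows $1,\dots,k$ now survives, while the fate of the higher rows is unchanged. As $k$ increases, the BM energy descends in steps $O(L)$ to $-N\psi_0+O(L)$. Some $k$ therefore brings it within $CL$ of $Ne$, for any prescribed $e\in[-\psi_0,-\psi_0+\vartheta/8]$. The operation alters at most $2L$ sites, so it changes the probability of a pattern by a factor of at most $\ee^{CL}$. It is at most $L4^L$-to-one. Consequently
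\[
P\big(|\cE_j-Ne|\leq C\sqrt N\big)\geq\exp(-C\sqrt N),
\]
and $I\equiv0$ on this interval at all sufficiently high temperatures.

Our landscapes were designed for the purpose. We do not claim that common glass formers behave like them, or that the flat intervals found here are maximal. The results do show that short-range forces and an analytic free energy guarantee the stability of neither the SW analysis nor the complexity analysis. For either one, stability is an additional hypothesis about steepest descent in the system at hand.

\end{document}
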